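\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cite}
\usepackage{times}
\usepackage{indentfirst}
\usepackage{hyperref}

\allowdisplaybreaks

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\statement}[2]{\medskip\noindent\textbf{Statement #1.}\
\emph{#2}\medskip}

\begin{document}

\title{On the world sheets of spinning particles in external
electromagnetic and gravitational fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent The gauge-equivalent trajectories of an irreducible spinning
particle fill a surface in space-time, its world sheet. In the presence
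of interaction, such surfaces have been known for the anyon in flat $3d$
space, with the electromagnetic field coupled to the axis of the sheet.
We construct them for a massive particle of any spin in any dimension
$d\geq3$, in general electromagnetic and gravitational fields, and we
show that the charge can be carried by the world sheet itself. For
generic parameters and weak fields, the oriented second-order jet of the
sheet at one point determines the particle state. We classify all the
consistent localized couplings that are linear in the electromagnetic
field. Each of them extends to an exact model that has no critical
fields. Zitterbewegung excludes a coupling at the particle position with
any finite number of derivatives. A $3d$ particle of continuous helicity
has no nontrivial localized coupling at all, but it can interact through
its entire world sheet. As an example, the motion of the anyon with a
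charged world sheet is integrated in an arbitrary uniform field.
\end{abstract}

\section{Introduction}

The classical theory of spin in external fields goes back to the works
of Frenkel \cite{Frenkel}, Mathisson \cite{Math} and Papapetrou
\cite{Papa}. Souriau \cite{Souriau} identified the states of an
elementary particle with the points of a coadjoint orbit of the
Poincar\'e group, and K\"unzle \cite{Kunzle} put the interacting
dynamics in a presymplectic form on the bundle of frames. Lagrangian
models of a point particle in general backgrounds were found for $d=4$
in \cite{Univ,DPM}, and for arbitrary $d$ in \cite{LSS}. In four
dimensions, the higher multipole couplings are included by means of a
field-dependent mass \cite{Steinhoff}. Kim and Lee \cite{KimLee} have
recently shown that four standard models give the same interacting
dynamics. In all these works, the fields act at the mass center.

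There is another class of models, where the particle position is not
gauge invariant even modulo reparametrizations, and the free trajectory
shows zitterbewegung \cite{KLS,GKL}. Kaparulin and Lyakhovich \cite{WS}
derived this behavior from irreducibility. They found that the
trajectories of a free massive particle fill a toroidal cylinder
$\mathbb{R}\times\mathbb{T}^n$, $n\leq[(d-1)/2]$, which they called the
world sheet. For a $3d$ particle of continuous helicity, the sheet is a
parabolic cylinder \cite{CH}. The free massive sheets in $d=3$ are the
extremals of a topological string action \cite{String}. Zitterbewegung
is a known obstacle to interaction: the minimal coupling at the particle
position is consistent only in special backgrounds \cite{KLS,GKL}.

Kaparulin and Retuntsev \cite{KR} obtained the world sheet of an
interacting particle. They considered the anyon in $3d$ Minkowski space
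and coupled a general electromagnetic field to its mass center. The
sheet is then a tube of radius $r$ around the path of a point particle.
To our knowledge, this remains the only construction of interacting
world sheets. It does not cover gravity or $d>3$, where spin has physical
degrees of freedom, and it does not show that the state can be recovered
from the sheet. The field acts at a point that the particle never
visits, so $r$ drops out of the gauge-invariant dynamics. It is argued in
\cite{KR} that this choice of coupling is forced. Finally, the equations
of \cite{KR} are singular at a critical value of the field, as are the
anyon equations of Duval and Horv\'athy \cite{DH}.

In the present work, we obtain five results.
\begin{enumerate}
\item[A.] World sheets exist for any dimension, spin, metric and
electromagnetic field, provided that the fields are weak in the rest
frame of the particle. The potential can be taken on the sheet rather
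than at the mass center. The sheet is then the support of the electric
current, and its radii are observable.
\item[B.] For generic spin and radii, an arbitrarily small oriented piece
of such a sheet determines the state.
\item[C.] The consistent localized first-order electromagnetic couplings
are classified completely. In particular, the coupling by a surface
current on a sheet $\mathbb{R}\times\mathbb{T}^n$ is unique up to $n+1$
constants, and no coupling at the particle position exists.
\item[D.] Each coupling has an exact completion that keeps the gauge
symmetries and the number of degrees of freedom in fields of any
strength.
\item[E.] For continuous helicity, where the problem of external fields
was raised in \cite{CH}, every consistent localized vertex is trivial,
while a coupling through the whole sheet exists.
\end{enumerate}
The model of \cite{KR} is one member of our family.

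Several of our tools are known. The presymplectic formalism is that of
\cite{Souriau,Kunzle,LSS}. The smearing of a potential over the rest
space of a particle is due to Nodvik \cite{Nodvik}. His extended charge
is a rigid body with physical rotations, whereas here the motion along
the sheet has to remain a gauge transformation. A world sheet of a
different kind generates the multipoles of the Kerr solution
\cite{Kerr}. The idea of classifying vertices by their values on free
solutions comes from the deformation theory of gauge systems \cite{BH}.

The article has the following structure. Section 2 describes the free
particle. In Section 3, we introduce the interaction and prove its gauge
invariance. Section 4 contains the results A and B, and Section 5 the
results C, D and E. In Section 6, we write down the equations of the
anyon with a charged world sheet and solve them in a uniform field.

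\section{Classical dynamics of free particle in any dimension}

In this section, we recall the free model in a form that also makes
sense in curved space. Let the space-time be an oriented and
time-oriented Lorentzian manifold of dimension $d=N+1\geq3$. The metric
$(\cdot\,,\cdot)$ is mostly positive. We denote by $\cF$ the bundle of
oriented orthonormal frames $z=(y;u,e_1,\ldots,e_N)$, where $y$ is a
point and $u$ is a future-directed time-like vector. The relations
\begin{equation}\label{coframe}
  dy=\theta^0u+\theta^ae_a\,,\qquad \nabla u=\beta^ae_a\,,\qquad
  \nabla e_b=\beta^bu+\omega^{ab}e_a
\end{equation}
define a basis of one-forms on $\cF$, with $\omega^{ab}=-\omega^{ba}$.
These forms obey the structure equations
\begin{equation}\label{structure}
\begin{aligned}
  d\theta^0&=-\beta^a\wedge\theta^a\,,&
  d\theta^a&=-\beta^a\wedge\theta^0-\omega^{ab}\wedge\theta^b\,,\\
  d\beta^a&=-\omega^{ab}\wedge\beta^b+R^a{}_0\,,\qquad&
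  d\omega^{ab}&=-\omega^{ac}\wedge\omega^{cb}
  -\beta^a\wedge\beta^b+R^{ab}\,.
\end{aligned}
\end{equation}
The curvature forms $R$ involve only $\theta^0$ and $\theta^a$. The
vector fields dual to $\theta^0$, $\theta^a$ are denoted by $Y_0$, $Y_a$.
The field $Y_\eta$ generates the rotation of the vectors $e_a$ by
$\eta\in so(N)$.

The particle has a mass $m>0$ and a spin $S\in so(N)$, which is an
arbitrary constant matrix. Its action is the integral of the form
\begin{equation}\label{Theta0}
  \Theta_0=-m\theta^0+\frac12S_{ab}\omega^{ab}
\end{equation}
along a path $z(\tau)$. The point $y$ is the mass center, and $mu$ is the
momentum. The equations of motion state that $\dot z$ lies in the kernel
of
\begin{equation}\label{dTheta0}
  d\Theta_0=m\beta^a\wedge\theta^a-\frac12S_{ab}\beta^a\wedge\beta^b
  -\frac12S_{ab}\omega^{ac}\wedge\omega^{cb}+\frac12S_{ab}R^{ab}\,.
\end{equation}
Let $K\subset SO(N)$ be the group of rotations that commute with $S$. It
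is compact and connected, being the centralizer of a torus. We denote
its Lie algebra by $\fk$ and the orthogonal projection of $\omega$ onto
$\fk$ by $\omega_\fk$. Suppose that $R=0$, and that the contraction of
(\ref{dTheta0}) with a vector $Z$ vanishes. The coefficient of $\theta$
gives $\beta(Z)=0$, the coefficient of $\beta$ then gives $\theta(Z)=0$,
and the coefficient of $\omega$ gives $[S,\omega(Z)]=0$. So, in flat
space, the kernel is spanned by $Y_0$ and $Y_\eta$, $\eta\in\fk$. The
form $d\Theta_0$ is nondegenerate on the complementary subbundle
\begin{equation}\label{D}
  \cD=\{Z\in T\cF:\ \theta^0(Z)=0\,,\ \omega_\fk(Z)=0\}\,.
\end{equation}

For $\xi\in\mathbb{R}^N$, we define the point
\begin{equation}\label{X}
  X(z,\xi)=\exp_y(\xi^ae_a)\,,\qquad X(zk,\xi)=X(z,k\xi)\,,\quad
  k\in SO(N)\,.
\end{equation}
The particle position is $x=X(z,\rho)$, where the vector
$\rho\in\mathbb{R}^N$ is a parameter of the model. In flat space, the
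positions that belong to one state fill the cylinder
$\mathbb{R}\times\cO$, where $\cO=K\rho$ is the orbit of $\rho$.
Zitterbewegung is present if $\cO$ is not a point.

Let $J_i$, $i=1,\ldots,n$, $n=[N/2]$, generate the positive rotations in
the planes $(2i-1,2i)$. We call the parameters \emph{generic} if
\begin{equation}\label{generic}
  S=\sum_is_iJ_i\,,\qquad \rho=(r_1,0,r_2,0,\ldots)\,,
\end{equation}
where the $n$ numbers $|s_i|$ are positive and pairwise distinct, and so
are the $n$ numbers $r_i$. For odd $N$, the last component of $\rho$ is
zero. In this case $K=\mathbb{T}^n$, and $\cO$ is the torus with the
radii $r_i$. These are the world sheets of \cite{WS}. We do not assume
(\ref{generic}) unless we say so.

\section{Variational principle and coupling to external fields}

In this section, we construct the interacting action. The minimal
coupling $A_\mu(x)\dot x^\mu$ is not invariant under $K$. Its average
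over $K$ is invariant under constant rotations, but it changes under
$\tau$-dependent ones by the magnetic flux through the cycles of $\cO$.
We cancel this change by one more term. The procedure works for any
invariant distribution of charge and current, and we describe it in this
generality.

A \emph{profile} is a pair $(\sigma,j^a)$ of a scalar and a vector
distribution on $\mathbb{R}^N$ that are compactly supported,
$K$-invariant, and satisfy $\partial_aj^a=0$. Here,
$\partial_a=\partial/\partial\xi^a$. We fix $L$ such that the ball
$|\xi|<L$ contains $\rho$ and the support of the profile. We consider the
frames for which $X(z,\xi)$ is defined at all $|\xi|\leq L$. The
pull-back of the potential splits as $X^*A=\cA+\cA_ad\xi^a$, where $\cA$
is a one-form on $\cF$ that depends on $\xi$. We put
\begin{equation}\label{alphaPhi}
  \alpha=\int d^N\xi\,\sigma\,\cA\,,\qquad
  \Phi[j]=\int d^N\xi\,j^a\cA_a\,.
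\end{equation}
The function $\Phi$ is defined for any divergence-free vector
distribution. One such distribution is $\sigma\eta\xi$ with $\eta\in\fk$,
because $\sigma$ is invariant. It follows from (\ref{X}) that
$\alpha(Y_\eta)=\Phi[\sigma\eta\xi]$. The action of the interacting
particle is $\int\Theta$, where
\begin{equation}\label{action}
  \Theta=\Theta_0+\Theta_1-\lambda\theta^0\,,\qquad
  \Theta_1=\alpha-\Phi[\sigma\omega_\fk\xi]+\Phi[j]\,\theta^0\,.
\end{equation}
The optional function $\lambda$ is $K$-invariant. It is built from $F=dA$
and the curvature, and it is at least quadratic in them.

The action is invariant under reparametrizations. Under $A\to A+d\chi$,
the functions $\Phi$ do not change, and $\alpha$ acquires the exact term
$d\int d^N\xi\,\sigma\chi(X)$. Let us consider the rotations $z\to zk$,
$k\in K$. For constant $k$, the quantities $\Theta_0$, $\alpha$,
$\Phi[j]$ and $\theta^0$ are invariant. The second term of $\Theta_1$ is
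invariant as well, since it is $\alpha$ composed with the equivariant
projection $Z\mapsto Y_{\omega_\fk(Z)}$. Due to this term,
$\Theta_1(Y_\eta)=0$. Therefore, for a $\tau$-dependent $k$, the
Lagrangian changes by $\frac12S_{ab}(k^{-1}\dot k)^{ab}$. This is locally
a total derivative, because $S$ is orthogonal to $[\fk,\fk]$. All the
$1+\dim K$ gauge symmetries of the free theory thus survive in any
background. Since $\Theta$ is invariant and $\Theta(Y_\eta)$ is constant,
we also have
\begin{equation}\label{kernelK}
  \iota_{Y_\eta}d\Theta=0\,,\qquad\eta\in\fk\,.
\end{equation}

The form $d\Theta$ involves the potential only through $F$. Indeed, for
any divergence-free $j$ and any vectors $Z,Z'$ tangent to $\cF$,
\begin{equation}\label{viaF}
\begin{gathered}
  d\alpha(Z,Z')=\int d^N\xi\,\sigma\,(X^*F)(Z,Z')\,,\qquad
  d\Phi[j](Z)=\int d^N\xi\,j^a\,(X^*F)(Z,\partial_a)\,,\\
  \Phi[j]=\int d^N\xi\,j^a(\xi)\int_0^1dt\,t\,\xi^b\,
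  (X^*F)(\partial_b,\partial_a)\big|_{(z,t\xi)}\,.
\end{gathered}
\end{equation}
The second formula follows from
$(X^*F)(Z,\partial_a)=Z\cA_a-\partial_a\cA(Z)$, and the third one from
the Poincar\'e lemma in the ball. In both cases, the gradient terms drop
out because $\partial_aj^a=0$.

We call a frame \emph{regular} if $d\Theta$ is nondegenerate on $\cD$ at
this frame. At a regular frame, there is a unique vector
$V\in Y_0+\cD$ such that $\iota_Vd\Theta$ vanishes on $\cD$. This form
also vanishes on $V$ and, by (\ref{kernelK}), on $Y_\eta$. Hence the
kernel of $d\Theta$ is spanned by $V$ and $Y_\eta$, and the physical
phase space has the dimension $\dim\cD$, as in the free theory. By
uniqueness, $V$ is $K$-invariant. The general solution of the equations
of motion in the regular domain is therefore
\begin{equation}\label{solution}
  \tau\mapsto z(t(\tau))\,k(\tau)\,,\qquad \frac{dz}{dt}=V(z)\,,
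\end{equation}
with arbitrary functions $t(\tau)$ and $k(\tau)\in K$. A \emph{state} is
a solution with $\dot t>0$, taken modulo gauge transformations.

The profile of main interest is the \emph{sheet profile}
\begin{equation}\label{sheetprofile}
  \sigma=q\,\delta_\cO\,,\qquad j=v\,\delta_\cO\,.
\end{equation}
Here, $q$ is the charge, $\delta_\cO$ is the invariant probability
measure on $\cO$, and $v$ is a $K$-invariant vector field tangent to
$\cO$. The divergence of $v$ on $\cO$ is a constant with zero integral,
so $\partial_aj^a=0$. For generic parameters, $v=\sum_iI_iJ_i\xi$, and
the $n$ constants $I_i$ fix the magnetic moments. With this profile,
$\Theta_1$ contains the potential only at the possible positions of the
particle.

The model of \cite{KR} corresponds to a point profile in flat space with
$d=3$. Let $B=F(e_1,e_2)$, and let $g$ be the gyromagnetic ratio. The
constraints of that article are solved by taking $re_1$ for the
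difference vector, $(s/r)e_2$ for its momentum, and $\sqrt{m^2-gqsB}\,u$
for the extended momentum, with $q=-1$. Its action then takes the form
(\ref{action}), where
\begin{equation}\label{KRprofile}
  \sigma=q\,\delta(\xi)\,,\quad
  j^a=\mu\,\epsilon^{ab}\partial_b\delta(\xi)\,,\quad
  \lambda=\sqrt{m^2-2m\mu B}-m+\mu B\,,\quad \mu=\frac{gqs}{2m}\,.
\end{equation}

\section{World sheet and particle state}

In this section, we study the set of positions that belong to one state.
By (\ref{X}) and (\ref{solution}), this set is
\begin{equation}\label{sheet}
  x=X(z(t),\xi)\,,\qquad \xi\in\cO\,.
\end{equation}
We first show that it is a smooth time-like surface. Then we recover the
state from its geometry.

Some bound on the fields is needed here, since a strongly accelerated
tube pinches (see Section 6). We fix the units and equip $\cF$ with the
Riemannian metric in which $\theta^0,\theta^a,\beta^a$ and $\omega^{ab}$,
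$a<b$, are orthonormal. Let $l$ be the order of the distributions
$\sigma,j$. We call a frame $z$ \emph{$\varepsilon$-weak} if two
conditions hold. First, the closed ball of radius $2L+1$ around $z$ is
compact. Second, on this ball, the frame components of $R$, $F$ and of
their covariant derivatives up to the order $l+3$ have the Euclidean norm
at most $\varepsilon$. These conditions are $K$-invariant, and they
involve no field equations or symmetries. The symbol $O(\varepsilon)$
denotes a quantity bounded by $C\varepsilon$, where $C$ depends on the
parameters of the model, but not on the background or on $z$. We assume
that $\lambda$ and its first three derivatives are $O(\varepsilon)$ on
the unit ball around a weak frame. This holds for every $\lambda$ used in
this article.

\statement{A}{For any $d\geq3$, $m$, $S$, $\rho$ and any profile, there
is $\varepsilon>0$ with the following property. In every background, all
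the $\varepsilon$-weak frames are regular. While $z(t)$ is
$\varepsilon$-weak, the world sheet (\ref{sheet}) is an immersed
time-like submanifold of dimension $1+\dim\cO$. All the future-directed
causal curves on it are gauge-equivalent trajectories. For the sheet
profile and $\lambda=0$, the electric current is concentrated on the
world sheet and tangent to it.}

To prove this, let $\Psi(z,\xi)$ be the frame obtained by the parallel
transport of $z$ along the geodesic to $X(z,\xi)$. The map
$z\mapsto\Psi(z,t\xi)$ is the flow of the field $\xi^aY_a$. Let a bar
denote the pull-back by $(z,\xi)\mapsto\Psi(z,t\xi)$, and let a prime
denote the derivative in $t$. Cartan's formula and (\ref{structure}) give
\begin{equation}\label{Jacobi}
  \bar\theta^0{}'=\xi\cdot\bar\beta\,,\qquad
  \bar\theta'=\bar\omega\xi+d\xi\,,\qquad
  \bar\beta^a{}'=\xi^c\,\overline{\iota_{Y_c}R^a{}_0}\,,\qquad
  \bar\omega^{ab}{}'=\xi^c\,\overline{\iota_{Y_c}R^{ab}}\,.
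\end{equation}
This is a linear system with the forms (\ref{coframe}) as the initial
data. For $|\xi|\leq L$, on the unit ball around a weak frame, its
coefficients differ from the flat ones by $O(\varepsilon)$. By Gronwall's
inequality, so does its solution. At $t=1$, we get
$\bar\beta=\beta+O(\varepsilon)$, $\bar\omega=\omega+O(\varepsilon)$, and
\begin{equation}\label{dX}
  dX=(\theta^0+\xi\cdot\beta)\,u+(\theta+\omega\xi+d\xi)^ae_a
  +O(\varepsilon)\,,
\end{equation}
where $u,e_a$ are the vectors of $\Psi(z,\xi)$. The derivatives of tensor
components along the basis vector fields of $\cF$ are linear combinations
of the components of the tensor and of its covariant derivative.
Differentiating (\ref{Jacobi}) and using induction, we see that the error
terms remain $O(\varepsilon)$ after up to $l+3$ differentiations in $z$
and $\xi$.

It now follows from (\ref{dTheta0}) and (\ref{viaF}) that the components
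of $d\Theta$ differ from the constant free ones by $O(\varepsilon)$,
together with two derivatives. So, for small $\varepsilon$, the frame is
regular, and $V=Y_0+O(\varepsilon)$ together with two derivatives. By
(\ref{dX}), the differential of the map (\ref{sheet}) equals
$u\,dt+e_ad\xi^a+O(\varepsilon)$. This map is a time-like immersion, and
the sections $t=\mathrm{const}$ are space-like. A future-directed causal
curve $(t(\tau),\xi(\tau))$ therefore has $\dot t>0$. Since $K\to\cO$ is
a fiber bundle, we can write $\xi(\tau)=k(\tau)\rho$. Hence the curve is
the trajectory of the solution (\ref{solution}), which is a gauge
transform of $z(t)$. Finally, we have $\theta^0(V)=1$ and
$\omega_\fk(V)=0$, so the variation of the action with respect to the
potential at $\lambda=0$ reads
\begin{equation}\label{current}
  \delta\!\int\Theta=\int dt\,d^N\xi\;\delta A_\mu(X)
  \big(\sigma\,\partial_tX^\mu+j^a\partial_aX^\mu\big)\,.
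\end{equation}
For the profile (\ref{sheetprofile}), this is a tangential surface
current, which completes the proof. If $q\neq0$, the density of this
current vanishes nowhere. An embedded world sheet is then exactly the
support of the current.

Let us turn to the inverse problem, assuming that the parameters are
generic. Every point of the sheet is $x=X(z,\rho)$ for some
representative $z$ of the state. Let $T$ be the tangent plane at $x$, and
let $\II$ be the vector-valued second fundamental form. For the free
particle,
\begin{equation}\label{freeII}
  T=\mathrm{span}(u,e_2,e_4,\ldots,e_{2n})\,,\qquad
  \II(e_{2i},e_{2i})=-\frac{e_{2i-1}}{r_i}\,,
\end{equation}
and the other components of $\II$ vanish. By the above estimates, the
components of $T$ and $\II$ in the frame $\Psi(z,\rho)$ differ from
(\ref{freeII}) by $O(\varepsilon)$, and their first derivatives in $z$
are $O(\varepsilon)$. We define a self-adjoint operator $Q$ on $T$ by
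\begin{equation}\label{Q}
  (QZ,Z')=\big(\II(Z,Z'),\,\mathrm{tr}\,\II\big)\,.
\end{equation}
In the free case, $Qu=0$ and $Qe_{2i}=r_i^{-2}e_{2i}$. These eigenvalues
are simple, so they stay real and simple for small $\varepsilon$. The
operator $Q$ then has orthonormal eigenvectors $\tilde u$,
$\tilde e_{2i}$, labeled by the nearest free eigenvalues. We take
$\tilde u$ future-directed. The state fixes the sign of $\tilde e_{2i}$:
we require a positive scalar product with the tangent vector
$(J_i\rho)^a\partial_aX$ of the $i$-th circle. We call these $n$ signs
the \emph{orientation} of the sheet.

\statement{B}{Let the parameters be generic, and let $\varepsilon$ be
small enough. Suppose that two $\varepsilon$-weak frames $z$, $z'$ give
the same position $x$, and that their world sheets have the same tangent
plane, second fundamental form and orientation at $x$. Then $z=z'$, and
the two states coincide.}

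For the proof, we apply the Gram--Schmidt procedure to the normal vectors
$-\II(\tilde e_{2i},\tilde e_{2i})$ and call the result
$\tilde e_{2i-1}$. If $d$ is even, the remaining vector $\tilde e_N$ is
fixed by the orientation of space-time. We obtain a frame $\tilde z$ at
$x$ that depends only on $T$, $\II$ and the orientation of the sheet.
Each step of the construction is smooth near the data (\ref{freeII}).
Hence
\begin{equation}\label{tildez}
  \tilde z=\Psi(z,\rho)\,\Lambda(z)\,,\qquad
  \Lambda=1+O(\varepsilon)\,,\qquad d\Lambda=O(\varepsilon)\,,
\end{equation}
where the Lorentz matrix $\Lambda$ is defined on the unit ball around
each weak frame. By assumption, $\tilde z=\tilde z'$. This means that
\begin{equation}
  \Psi(z',\rho)=\Psi(z,\rho)\exp b\,,\qquad
  \exp b=\Lambda(z)\Lambda(z')^{-1}\,,\qquad |b|=O(\varepsilon)\,.
\end{equation}
The map $\Psi(\cdot\,,-\rho)$ is inverse to $\Psi(\cdot\,,\rho)$, so the
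path
\begin{equation}
  t\mapsto\Psi\big(\Psi(z,\rho)\exp(tb),-\rho\big)\,,\qquad
  0\leq t\leq1\,,
\end{equation}
joins $z$ with $z'$. All the flow lines involved lie within the distance
$2L+1$ from $z$, where (\ref{Jacobi}) bounds the differential of $\Psi$.
The path thus has a length at most $C|b|$, and it lies in the unit ball
around $z$. Integrating $d\Lambda$ along it, we find
\begin{equation}
  |b|\leq C'|\Lambda(z)-\Lambda(z')|\leq C''\varepsilon|b|\,.
\end{equation}
For $C''\varepsilon<1$, this gives $b=0$ and $z=z'$, as claimed.

In $d=3$, the sign of $\tilde e_2$ follows from $\tilde u$, $\tilde e_1$
and the orientation of space-time. The surface alone then determines the
state. This applies, in particular, to the model of \cite{KR}. In higher
dimensions, a piece of an unoriented surface belongs to at most $2^n$
states. Some ambiguity is unavoidable, since in $d=4$ two free states
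with opposite directions of spin share the same cylinder.

\section{Classification of consistent interactions}

In this section, we show that the profiles exhaust the localized
couplings at the first order in the electromagnetic field. Then we remove
the critical fields and consider the particle of continuous helicity.

We start with Minkowski space. A frame is then a Poincar\'e
transformation, $z(t,\xi)=y+tu+\xi^ae_a$. The forms (\ref{coframe}),
which we denote collectively by $\vartheta^I$, with
$\vartheta^0=\theta^0$, are left-invariant. The kernel of $d\Theta_0$ is
the Lie algebra $\fh$ of the group $H=\mathbb{R}\times K$. A
\emph{localized vertex} is a one-form
\begin{equation}\label{vertex}
  W[A]=\sum_IT_I(z^*A)\,\vartheta^I\,,
\end{equation}
where $T_I$ are compactly supported vector distributions on Minkowski
space, such that $W[d\chi]$ is closed for every function $\chi$. This is
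a Poincar\'e-covariant linear coupling that probes the field in a bounded
region of the rest frame. All the couplings with finitely many
derivatives of the field at $x$ or at $y$ are of this form. A deformation
of constraints is brought to this form by solving them, as we did to
obtain (\ref{KRprofile}).

The vertex is \emph{consistent} if $dW(Z,Z')=0$ for all $Z,Z'\in\fh$ and
all $A$. This condition is necessary for the gauge symmetries to survive,
even if their generators are deformed. Indeed, if $Z+Z_1$ lies in the
kernel of $d\Theta_0+dW$ to the first order, then
$\iota_{Z_1}d\Theta_0+\iota_ZdW=0$, and we can evaluate this relation on
$Z'$. The vertex is \emph{trivial} if $W=\iota_Zd\Theta_0+df$, where $f$
and the components of the vector field $Z$ have the form $T(z^*A)$, and
$Z[d\chi]=0$. Such a vertex is removed by a change of variables. We
define the current of a vertex by integration along the free solution at
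rest,
\begin{equation}\label{J}
  \cJ(A)=\int_{-\infty}^{\infty}dt\;
  W[A](Y_0)\Big|_{z=\exp(tY_0)}\,,
\end{equation}
where $A$ has compact support.

\statement{C}{The current of a consistent localized vertex has the form
$\cJ(A)=\int dt\,d^N\xi\,(\sigma A_0+j^aA_a)$, where $(\sigma,j)$ is a
profile. This gives a linear bijection between the profiles and the
consistent localized vertices modulo trivial ones. The class of a given
profile is represented by the form $\Theta_1$ (\ref{action}).}

We first show that $\cJ$ defines a profile. The number $\cJ(h^*A)$ is the
integral of $W[A]$ along the line $h\exp(tY_0)$. Let $h\in H$. We join
$h$ with the identity by a path in $H$. The lines through the points of
the path form a strip in $H$. On this strip, $W[A]$ is closed by
consistency, and it vanishes for large $|t|$. The Stokes theorem gives
$\cJ(h^*A)=\cJ(A)$. So the current is static and $K$-invariant. Its
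support lies in the set swept out by $\mathrm{supp}\,T_0$ under the time
translations. To prove conservation, we take a compactly supported
$\chi$. The form $W[d\chi]$ is closed on the whole group. By the same
argument, the line in (\ref{J}) can be translated to a large distance,
where the integrand vanishes. Hence $\cJ(d\chi)=0$, which means
$\partial_aj^a=0$.

Next, every profile occurs. In flat space, relation (\ref{dX}) is exact,
so $\Theta_1$ has the form (\ref{vertex}). It is consistent because
$\iota_{Y_\eta}d\Theta_1=0$. Its current is given by (\ref{current}).

It remains to find the vertices with zero current. For a trivial vertex,
$W(Y_0)=Y_0f$, and so $\cJ=0$. Conversely, let $\cJ=0$. The integral of
$T_0$ over time then vanishes, so $T_0=-\partial_tU$ with a compactly
supported distribution $U$. We put $f=U(z^*A)$ and $W'=W-df$. By
construction, $W'(Y_0)=0$. Since $Y_0$ commutes with every $Z'\in\fh$,
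the consistency condition reads
\begin{equation}
  0=dW'(Y_0,Z')=Y_0\big(W'(Z')\big)\,.
\end{equation}
For compactly supported $A$, the function $W'(Z')$ vanishes far along
each line of $Y_0$. Hence it vanishes identically. This extends to all
$A$, because the vertex is localized. Thus $W'$ annihilates the kernel of
$d\Theta_0$, and $W'=\iota_Zd\Theta_0$, where the components of $Z$ are
constant linear combinations of those of $W'$. The form $W'[d\chi]$ is
closed and annihilates $Y_0$, so it is invariant under the flow of $Y_0$.
It vanishes by the same support argument. Therefore $Z[d\chi]=0$, and $W$
is trivial. The statement is proved.

The first consequence is that \emph{a particle with zitterbewegung has no
nontrivial consistent coupling that involves finitely many derivatives of
the potential at the position $x$}. For such a coupling, the profile is
supported at the point $\rho$. It is also $K$-invariant, while $\rho$ is
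not a fixed point of $K$, so it vanishes. In particular, no non-minimal
terms at $x$ can repair the minimal coupling $qA_\mu(x)\dot x^\mu$ with
$q\neq0$, since they do not change the total charge $\int\sigma=q$. This
proves the assertion of \cite{KR} as far as couplings at the particle
position are concerned. The profile (\ref{sheetprofile}) shows that the
mass center is nevertheless not the only choice.

The second consequence is that \emph{a consistent vertex whose current is
a measure on the free world sheet is equivalent to the coupling with the
profile (\ref{sheetprofile})}. An invariant measure on $\cO$ is a
multiple of $\delta_\cO$. Applying this to $\sigma$ and to the total
variation of $j$, we get $\sigma=q\delta_\cO$ and $j=v\delta_\cO$ with an
equivariant $v$. We now test the condition $\partial_aj^a=0$ on functions
that vanish on $\cO$ and have arbitrary normal derivatives. This shows
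that $v$ is tangent to $\cO$. For generic parameters, only the constants
$q,I_1,\ldots,I_n$ remain free.

Statements A and C show that no consistent vertex is obstructed at higher
orders or by gravity. In strong fields, the rank of $d\Theta$ can still
drop. For example, the equations of \cite{KR} have the denominator
\begin{equation}\label{DeltaKR}
  \Delta_0=m^2-(g+1)qsB\,.
\end{equation}
In a uniform electric field, the rest-frame component $B$ takes all real
values as $u$ varies. For $g>-1$, singular states are therefore present
however small the field is. We now show that this can always be avoided.

\statement{D}{For any dimension, spin and profile, there is a model with
this profile in which all the frames under consideration are regular, for
every metric and every electromagnetic field. In $d=3$, it is the model
(\ref{action}) with a suitable $\lambda$.}

The term $-\lambda\theta^0$ contributes
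$\lambda\beta^a\wedge\theta^a-d\lambda\wedge\theta^0$ to $d\Theta$, and
the last summand vanishes on $\cD$. So the restriction of $d\Theta$ to
$\cD$ equals $\fm\,\beta^a\wedge\theta^a+\Xi$, where $\fm=m+\lambda$, and
$\Xi$ does not depend on $m$ or $\lambda$. The Pfaffian of this form is a
polynomial in $\fm$. Up to a sign, the coefficient of the highest power
$\fm^N$ is the Pfaffian of the block of $\Xi$ that contains only the
forms $\omega-\omega_\fk$. In $d=3$, this block is absent. For $d>3$, we
replace $\Theta_1$ by
\begin{equation}\label{Theta1prime}
\begin{gathered}
  \Theta_1'=qA_\mu(y)dy^\mu+\big(\mathcal{U}+\Phi[j]\big)\theta^0\,,
  \qquad q=\int d^N\xi\,\sigma\,,\\
  \mathcal{U}=\int d^N\xi\,\sigma(\xi)\int_0^1dt\,\xi^a
  (X^*F)(\partial_a,Y_0)\big|_{(z,t\xi)}\,.
\end{gathered}
\end{equation}
This form is $K$-invariant and annihilates $Y_\eta$, so (\ref{kernelK})
still holds. It has the same profile as $\Theta_1$. Indeed, on the free
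solution at rest, the time integral of $\mathcal{U}$ equals
$\int dt\,d^N\xi\,\sigma\,(A_0(t,\xi)-A_0(t,0))$. Neither $d\Theta_1'$
nor the curvature contributes to the block in question, so this block is
the constant nondegenerate one of the free theory.

In both cases, the Pfaffian is a nonzero constant times
$\fm^N+c_1\fm^{N-1}+\ldots+c_N$. The functions $c_k$ are smooth,
$K$-invariant and gauge invariant. They vanish for $F=R=0$, because $\Xi$
then contains no $\theta^a$. We choose
\begin{equation}\label{lambda}
  \lambda=m\sum_{k=1}^N\gamma_k^2\,,\qquad
  \gamma_k=\frac{2^kc_k}{m^k}\,.
\end{equation}
This function is at least quadratic in the fields, so it does not change
the profile. We have $\fm/m\geq1+\gamma_k^2\geq|\gamma_k|^{1/k}$, that
is, $|c_k|\leq2^{-k}\fm^k$. Consequently,
\begin{equation}
  \fm^N+c_1\fm^{N-1}+\ldots+c_N\geq
  \fm^N\Big(1-\sum_{k=1}^N2^{-k}\Big)>0\,,
\end{equation}
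which proves the statement. For the sheet profile in $d=3$, the functions
$c_k$ involve the electromagnetic field only through its strength on the
circle $X(z,\cO)$ and the circulation of $A$ along it. The current of the
completed model is thus still supported on the world sheet.

Let us finally consider the massless particle of continuous helicity
$\kappa\neq0$ in $3d$ Minkowski space. We use the null frames
$(y;\ell,\bar\ell,e)$, whose only nonzero scalar products are
$(\ell,\bar\ell)=-1$ and $(e,e)=1$. We write
\begin{equation}
  dy=\theta^+\ell+\theta^-\bar\ell+\theta^\perp e\,,\quad
  d\ell=\psi\ell+\nu e\,,\quad
  d\bar\ell=-\psi\bar\ell+\bar\nu e\,,\quad
  de=\bar\nu\ell+\nu\bar\ell\,.
\end{equation}
The free model, with the momentum $\ell$, is given by
\begin{equation}\label{CH}
  \Theta_0=(\ell,dy)+\kappa\,(e,d\bar\ell)\,,\qquad
  d\Theta_0=(\theta^-+\kappa\bar\nu)\wedge\psi+\nu\wedge\theta^\perp\,.
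\end{equation}
The kernel $\fh$ is spanned by two commuting fields. The field $Y_0$ now
translates $y$ along $\ell$. The flow $\phi_t$ of the second field $Y_*$
keeps $\ell$ fixed and acts by
\begin{equation}\label{CHflow}
  e\to e+t\ell\,,\qquad
  \bar\ell\to\bar\ell+te+\frac{t^2}{2}\ell\,,\qquad
  y\to y-\kappa\Big(t\bar\ell+\frac{t^2}{2}e+\frac{t^3}{6}\ell\Big)\,.
\end{equation}
The point $y$ sweeps out the parabolic cylinder of \cite{CH}. Localized,
consistent and trivial vertices are defined as before.

\statement{E}{Every consistent localized vertex of the model (\ref{CH})
is trivial. For compactly supported potentials, there is a nontrivial
consistent interaction whose current is spread over the entire parabolic
world sheet.}

In the proof of Statement C, we showed that $\cJ$ is $H$-invariant, and
that $\cJ=0$ implies triviality. These two steps used only that $H$ is
connected and that $Y_0$ is a translation commuting with $\fh$. So they
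apply here. The support of $\cJ$ is contained in the set swept out by a
compact set under the translations along $\ell$. The function $(\ell,x)$
is bounded on this set. The Poincar\'e transformation (\ref{CHflow})
preserves the support and shifts $(\ell,x)$ by $\kappa t$. The support is
therefore empty, and the vertex is trivial. This is a classical
counterpart of the absence of point-localized fields of continuous spin
\cite{Yngvason}. In field theory, the failure of the minimal coupling was
observed in \cite{Rivelles}.

For the second part, we integrate the minimal coupling over the
noncompact gauge orbit:
\begin{equation}\label{CHvertex}
  W=\alpha-\frac{\alpha(Y_*)}{2\kappa}\,\Theta_0\,,\qquad
  \alpha=\int_{-\infty}^{\infty}dt\,(y\circ\phi_t)^*A\,.
\end{equation}
The integrand has compact support in $t$, locally uniformly in the frame,
because $(\ell,y)$ changes by $\kappa t$. For $A=d\chi$ with a compactly
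supported $\chi$, the form $\alpha$ is exact and $\alpha(Y_*)=0$. The
forms $\alpha$ and $\Theta_0$ are invariant under $\phi_t$, and
$\Theta_0(Y_*)=2\kappa$. Hence $W$ is invariant and $W(Y_*)=0$. For any
coupling constant $c$, the field $Y_*$ then lies in the kernel of
$d(\Theta_0+cW)$. A degenerate two-form in six dimensions has a rank at
most four. By continuity, the rank equals four on any given compact set
of frames if $c$ is small enough. Both gauge symmetries survive there
exactly. Since $\Theta_0(Y_0)=0$, the current (\ref{J}) is the integral
of $A_\mu\ell^\mu$ over the parabolic cylinder. It does not vanish, so
the interaction is nontrivial, and the statement is proved. The total
charge of this sheet is infinite.

\section{Motion of anyon in the uniform field}

In this section, we consider the sheet profile in $3d$ Minkowski space,
with $\lambda=0$. We derive the equations of the mass center in a general
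field. Then we solve them for a uniform field and compare the result with
\cite{KR}.

Now $S=sJ$, $J\xi=(-\xi^2,\xi^1)$, $v=IJ\xi$, and $\cO$ is a circle of
radius $r$. The brackets $\langle\cdot\rangle$ denote the average over
this circle. The rest-frame fields $E_a=F(e_a,u)$ and $B=F(e_1,e_2)$ are
taken at the point $y+\xi^ae_a$. If $2\pi\Phi$ is the magnetic flux
through the circle, the form (\ref{action}) reads
\begin{equation}
  \Theta=-m_*\theta^0+s_*\omega^{21}+q\langle\cA\rangle\,,\qquad
  m_*=m-I\Phi\,,\qquad s_*=s-q\Phi\,.
\end{equation}
By (\ref{kernelK}), the terms with $\omega^{21}$ cancel in $d\Theta$.
Using (\ref{viaF}) and (\ref{dX}), and setting
$\Pi_{ab}=\langle E_a\xi_b\rangle$, we find
\begin{equation}
\begin{aligned}
  d\Theta={}&m_*\beta^a\wedge\theta^a+s_*\beta^1\wedge\beta^2
  +I\,d\Phi\wedge\theta^0\\
  &+q\langle E_a\rangle\theta^a\wedge\theta^0
  +q\Pi_{ab}\theta^a\wedge\beta^b
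  +q\langle B\rangle\theta^1\wedge\theta^2\,,\\
  d\Phi={}&\langle B\xi\rangle\cdot\theta
  -\big\langle(E\cdot J\xi)(\theta^0+\xi\cdot\beta)\big\rangle\,.
\end{aligned}
\end{equation}
We write the components of $V$ as $dy/dt=u+w^be_b$ and $du/dt=a^be_b$.
The coefficients of $\theta$ and $\beta$ in $\iota_Vd\Theta=0$ give the
exact equations of motion
\begin{equation}\label{anyon}
\begin{aligned}
  (m_*-q\Pi)\,a&=q\langle E\rangle-q\langle B\rangle Jw
  +I\langle B\xi\rangle\,,\\
  (m_*-q\Pi^T)\,w&=s_*Ja+I\big\langle(E\cdot J\xi)\,\xi\big\rangle\,.
\end{aligned}
\end{equation}
The Lorentz force is averaged over the possible positions of the
particle. For a spatial Fourier mode with the wave number $k$, the
averaging multiplies the field by the Bessel function $J_0(kr)$. The
radius of the world sheet is thus measurable at the first order in the
field.

In a uniform field, $E$ and $B$ are constant on the circle. Then $\Pi=0$,
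$\langle B\xi\rangle=0$, $\Phi=r^2B/2$, and
$I\langle(E\cdot J\xi)\xi\rangle=-\mu JE$, where $\mu=Ir^2/2$ is the
magnetic moment. Equations (\ref{anyon}) reduce to $m_*a=qE-qBJw$ and
$m_*w=s_*Ja-\mu JE$. Their solution is
\begin{equation}\label{aw}
  a=\zeta_1E\,,\qquad w=\zeta_2JE\,,\qquad
  \zeta_1=\frac{q(m_*-\mu B)}{\Delta}\,,\qquad
  \zeta_2=\frac{qs_*-\mu m_*}{\Delta}\,.
\end{equation}
Up to a sign, $\Delta=m_*^2-qs_*B$ is the Pfaffian of $d\Theta$ on $\cD$.
For $q\neq0$ and $\mu=gqs/2m$, it equals
\begin{equation}\label{Delta}
  \Delta=m^2-(g+1)qsB
  +\Big(\frac{g^2s^2}{4m^2}+\frac{r^2}{2}\Big)q^2B^2\,.
\end{equation}
This agrees with (\ref{DeltaKR}) to the first order in $B$. The
discriminant of (\ref{Delta}), viewed as a polynomial in $qB$, is
$(2g+1)s^2-2m^2r^2$. Therefore, \emph{all the states are regular in all
the uniform fields if and only if}
\begin{equation}\label{nocritical}
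  2m^2r^2>(2g+1)s^2\,.
\end{equation}
A sufficiently wide charged world sheet removes the critical field even
without the nonlinear term (\ref{lambda}).

Let us integrate the equations. We introduce the operator
$\hat F=(F^\mu{}_\nu)$ and the constant vector
$f_\mu=\frac12\epsilon_{\mu\nu\rho}F^{\nu\rho}$, $\epsilon_{012}=1$. They
satisfy $\hat Fu=E_be_b$, $\hat Ff=0$, and $f=-Bu+(JE)^be_b$. By
(\ref{aw}), $du/dt=\zeta_1\hat Fu$. So $B=(f,u)$ is conserved, and
$\zeta_1$, $\zeta_2$ are constants. The general solution with
$\Delta\neq0$ is
\begin{equation}\label{uniform}
  u(t)=e^{\zeta_1t\hat F}u(0)\,,\qquad
  y(t)=y(0)+(1+\zeta_2B)\int_0^tu(t')\,dt'+\zeta_2ft\,.
\end{equation}
The world sheet consists of the circles of radius $r$ that have the
center $y(t)$ and are orthogonal to $u(t)$. In a magnetic field, a slow
particle rotates with the frequency $|qB(m-2\mu B)/\Delta|$, which
depends on $r$ through (\ref{Delta}).

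As the last example, we take the electric field $f=(0,0,\mathcal{E})$ and
a state with $B=0$. Then $\zeta_1=q/m$ and $\zeta_2=(2-g)qs/2m^2$. We put
$a_0=q\mathcal{E}/m$. With a suitable choice of the origin and of the
initial moment, the world sheet is
\begin{equation}\label{pseudotorus}
\begin{gathered}
  x^0=(a_0^{-1}+r\cos\varphi)\sinh a_0t\,,\qquad
  x^1=(a_0^{-1}+r\cos\varphi)\cosh a_0t\,,\\
  x^2=r\sin\varphi+\zeta_2\mathcal{E}t\,.
\end{gathered}
\end{equation}
For $g=2$, this is the pseudotorus of \cite{KR}. It is immersed only if
$|q\mathcal{E}|r<m$. This shows that a bound on the field in Statement A
cannot be omitted.

\section{Conclusion}

We have extended the world sheet description of an interacting spinning
particle from the anyon in flat space to any dimension and any spin, in
general electromagnetic and gravitational fields. The charge need not be
placed at the mass center. It can be carried by the sheet, and this
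coupling is fixed at the first order by the charge and the magnetic
moments. For generic parameters, the local geometry of the oriented sheet
determines the state, so the correspondence between states and surfaces
survives the interaction.

The consistent localized vertices are in one-to-one correspondence with
the invariant static distributions of charge and current. Each of them
has a completion without critical fields. The same argument excludes the
couplings at the position of a particle with zitterbewegung, and it
excludes all the localized couplings for continuous helicity in $d=3$.

These results have several limits. The smoothness and the time-like
character of the sheet, as well as the reconstruction of the state, are
proved for fields that are weak in the rest frame. Statement D ensures
regular equations in strong fields, but not causal motion. We have not
classified the terms that are nonlinear in the fields, and the
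gravitational field is still coupled at the mass center. The fields are
external throughout, and the quantization of the interacting models is
not considered.

\end{document}
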